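# Maurer–Cartan equations for deformations of schemes in every characteristic, and the sharp bound 2p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manetti and Meazzini proved that, in characteristic zero, the DG Lie algebra of derivations of a resolvent controls the deformations of a separated scheme. We extend this to positive and mixed characteristic, for all schemes, algebraic stacks and diagrams of algebras. In residue characteristic $p$ the theorem holds over every derived Artin ring whose homotopy vanishes in degrees $\ge 2p$. This bound is optimal. For every $p$ there is a smooth projective variety whose deformations are not controlled by any DG Lie algebra once homotopy in degree $2p$ is allowed.

## 1. Introduction

### Previous results

Let $S$ be a diagram of commutative DG algebras over a field of characteristic zero, indexed by a direct Reedy category. Manetti and Meazzini [MM] show that the derivations of a cofibrant resolution of $S$ control its deformations over DG Artin rings. The nerve of an affine cover then gives their theorem on separated schemes.

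The strongest related results in characteristic zero are the following.

- Hinich [Hi] treats schemes with a finite-dimensional affine hypercover, at the level of simplicial groupoids.
- Lepri and Manetti [LM] treat classical deformations of diagrams over any small category.
- Pridham [P1] and Lurie [Lu] show that every formal moduli problem comes from a DG Lie algebra.

In characteristic $p$ the general theories replace DG Lie algebras by other structures. Pridham [P2] describes derived deformations of arbitrary schemes by simplicial deformation complexes. Brantner and Mathew [BM] classify formal moduli problems by partition Lie algebras; see [BT] for deformations of varieties. Verstraete [Ve] develops gauge theory for pre-Lie algebras with divided powers.

These results do not say how far the ordinary quadratic Maurer–Cartan equation still describes deformations of schemes. We determine this exactly.

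### New results

Let $k$ be a field of characteristic $p$, where we put $p=\infty$ in characteristic zero. Fix a surjection of rings $W\to k$, for example $W=k$ or the Witt vectors of a perfect field $k$. The *amplitude* of a simplicial ring, or of a diagram of such rings, is the least $m\ge0$ such that $\pi_i=0$ for all $i>m$.

A *test algebra* is a simplicial commutative $W$-algebra $A$, with a $W$-algebra map $A\to k$, such that $\pi_0A$ is local Artin and $\pi_*A$ is a finite $\pi_0A$-module. These model all derived Artin $W$-algebras with residue field $k$. Write $\mathfrak m_A=\ker(A\to k)$, and write $N$ for normalized chains. Call $A$ *strict* if $\mathfrak m_A$ is nilpotent and $NA$ has finite length over $W$.

Section 2 defines resolvents with divided powers, the Maurer–Cartan set $\mathrm{MC}_L(A)$, and its gauge quotient $\mathrm{Def}_L(A)$.

**Theorem A.** *Let $S$ be a diagram of simplicial commutative $k$-algebras over any small category. Let $R$ be any resolvent of $S$, and let $L$ be the DG Lie algebra of divided power derivations of $R$. Consider test algebras $A$ such that*
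$$\operatorname{amp}S+\operatorname{amp}A<2p, \tag{$*$}$$
*with no condition when $p=\infty$.*

1. *There is a natural bijection $\mathrm{Def}_L(A)\cong\mathrm{Def}_S(A)$.*
2. *For a surjection $A\to A'$ of such algebras, the map*
$$\mathrm{MC}_L(A)\to \mathrm{MC}_L(A')\times_{\mathrm{Def}_S(A')}\mathrm{Def}_S(A)$$
*is surjective.*
3. *The $\infty$-groupoid of deformations of $S$ over $A$ is homotopy equivalent to the nerve of the category of Maurer–Cartan elements of all resolvents of $S$.*

*Statements 1 and 2 also hold for every scheme, algebraic space or algebraic stack $X$ over $k$, whenever $\operatorname{amp}A<2p$. Here $R$ resolves a diagram of coordinate rings of $X$. No separation or finiteness hypothesis is needed.*

In particular, the theorem covers all classical deformations in every characteristic, including liftings to mixed characteristic.

**Theorem B.** *Let $W=k$ have characteristic $p<\infty$. There are a smooth projective rational variety $X$ over $k$ and a surjection $A\to A'$ of strict test algebras, of amplitudes $2p$ and $2p-2$, such that:*

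1. *$NA\to NA'$ has a section as a map of augmented commutative DG algebras;*
2. *$\mathrm{Def}_X(A)\to\mathrm{Def}_X(A')$ is not surjective.*

*Hence, for any set-valued functor $F$ on augmented strictly commutative DG algebras, there is no natural surjection $F\circ N\to\mathrm{Def}_X$ on strict test algebras of amplitude $\le 2p$. In particular, no DG Lie algebra controls $\mathrm{Def}_X$ in this range, whatever gauge relation is used.*

The section in Theorem B is also a section of $E_\infty$-algebras. So $\mathrm{Def}_X$ is not the restriction of a formal moduli problem on $E_\infty$-algebras either.

To my knowledge, Theorem B is new, and so is Theorem A in positive and mixed characteristic, apart from the classical lifting of affine resolutions over ordinary Artin rings.

### Method and credit

The model category arguments of [MM] do not carry over. In characteristic $p$, freely adjoining an acyclic complex to a DG algebra can change its homology, even with divided powers. Instead we use path objects of simplicial rings, together with a connectivity estimate for the left adjoint of $N$.

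Deforming the differential of a resolution goes back to Palamodov, Halperin–Stasheff and Schlessinger–Stasheff. Divided power derivations are standard in local algebra [GL, CL]. The number $2p$ also occurs in the comparison of deviations of a local ring with André–Quillen homology [An]. Transferring obstructions through a blow-up is a familiar device; see [LS].

## 2. Definitions

Complexes are graded homologically. A complex is *$j$-connective* if its homology vanishes in degrees $<j$. Properties of maps of diagrams are meant objectwise.

### Divided powers

A *$\Gamma$-algebra* is a nonnegatively graded commutative algebra in which odd elements square to zero, equipped with divided powers $\gamma_r$ on elements of positive even degree [GL, §1.7]. A *$\Gamma$-derivation* is a graded derivation satisfying
$$\theta(\gamma_r a)=\theta(a)\,\gamma_{r-1}a.$$
These are closed under brackets and under squares of odd elements. A *DG$\Gamma$-algebra* is a $\Gamma$-algebra whose differential is a $\Gamma$-derivation.

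We use three standard facts.

**(F1)** With the shuffle product, $N$ is a functor from simplicial commutative rings to DG$\Gamma$-algebras (Cartan; see [Ri]). For $a$ of positive even degree, the symmetric group permutes the shuffles in $a^r$ freely without changing the corresponding terms, and $\gamma_ra$ is the sum over the orbits. A map of simplicial rings is a fibration exactly when its normalization is surjective in positive degrees.

**(F2)** The shuffle map gives $NT\otimes^{\mathbf L}_{NA}NA'\simeq N(T\otimes_A^{\mathbf L}A')$ [Q, II.6].

**(F3)** For connective $M$ there are décalage equivalences [Il, I.4.3.2.1]:
$$\mathbf L\mathrm{Sym}^r(M[1])\simeq(\mathbf L{\wedge}^rM)[r],\qquad \mathbf L\mathrm{Sym}^r(M[2])\simeq(\mathbf L\Gamma^rM)[2r].$$

### Resolvents

Let $\mathcal C$ be the index category. Let $V$ be a set of variables, each with a degree $|v|\ge0$ and an object $c_v\in\mathcal C$. For a $\Gamma$-algebra $B$, let $B\langle V\rangle(c)$ be the free $\Gamma$-algebra over $B$ on the symbols $\alpha_*v$, where $\alpha\colon c_v\to c$. It is polynomial on variables of degree zero, exterior on odd variables, and a divided power algebra on the others.

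Maps out of the diagram $B\langle V\rangle$, and its natural $B$-linear $\Gamma$-derivations, are freely determined by their values on $V$. A diagram of DG$\Gamma$-algebras over $B$ of the form $(B\langle V\rangle,D)$ is called *semifree*.

The element $Dv$ involves only variables of degree $<|v|$. So maps out of a semifree diagram lift through surjective quasi-isomorphisms, by induction on $|v|$. Also, each of its values is a semifree DG $B$-module, so its tensor products over $B$ are derived tensor products.

Every diagram $U$ of DG$\Gamma$-algebras over $B$ receives a functorial surjective quasi-isomorphism
$$\mathrm{Res}_B(U)\to U$$
from a semifree diagram. To construct it, start with $B$. At step $j\ge0$, consider all triples $(c,t,z)$, where $t\in U(c)_j$ and $z$ is an already constructed cycle at $c$ mapping to $dt$. For each, adjoin a variable $v$ of degree $j$ at $c$, with $Dv=z$ and $v\mapsto t$.

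A *resolvent* of $S$ is a semifree diagram $R=(k\langle V\rangle,d)$ with a surjective quasi-isomorphism $f\colon R\to NS$ of diagrams of DG$\Gamma$-algebras. For the nerve of a cover in characteristic zero, this is the semifree Reedy–Palamodov resolvent of [MM].

### The Maurer–Cartan functor

Let $L^i$ be the space of natural $k$-linear $\Gamma$-derivations of $R$ that lower degree by $i$. Then $L$ is a DG Lie algebra with differential $[d,-]$. It has a squaring operation $\theta\mapsto\theta^2$ on odd elements, equal to $\frac12[\theta,\theta]$ when $p\neq2$.

Lift $d$ to a $\Gamma$-derivation $\delta$ of $W\langle V\rangle$. For a test algebra $A$, put $B=NA$ and $\mathfrak n=N\mathfrak m_A$. Let $L_{\mathfrak n}$ consist of the natural $B$-linear $\Gamma$-derivations of $B\langle V\rangle$ with values in $\mathfrak n\cdot B\langle V\rangle$. Define
$$\mathrm{MC}_L(A)=\{\xi\in L^1_{\mathfrak n}:\ \delta^2+[d_B+\delta,\xi]+\xi^2=0\}.$$
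The equation says that $R_\xi=(B\langle V\rangle,\ d_B+\delta+\xi)$ is a diagram of DG$\Gamma$-algebras. Its reduction modulo $\mathfrak n$ is $R$.

In mixed characteristic, $\delta^2$ is a curvature term. If $W=k$ and $A$ is strict, then $L_{\mathfrak n}=\mathfrak n\otimes L$, and the equation is the usual $d\xi+\xi^2=0$. In that case it depends only on $L$, with its squaring operation, and on the commutative DG algebra $NA$.

A *gauge map* $R_\xi\to R_\eta$ is a map of diagrams of DG$\Gamma$-algebras over $B$ that reduces to the identity of $R$. Let $\mathrm{Def}_L(A)$ be the quotient of $\mathrm{MC}_L(A)$ by the equivalence relation generated by gauge maps.

For strict $A$ this is the orbit set of the group of automorphisms $v\mapsto v+\theta(v)$, with $\theta\in L^0_{\mathfrak n}$. In characteristic zero that group is $\exp L^0_{\mathfrak n}$. In characteristic $p$ there is no exponential, and the group is defined using $R$.

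Finally, let $\mathcal M(A)$ be the category of all $R_\xi$, for all resolvents $R$ of $S$. Its morphisms are the maps of DG$\Gamma$-algebras over $B$ that commute with the maps to $NS$. This is the category in Theorem A(3).

### Deformations

A *deformation* of $S$ over $A$ is a diagram $T$ of simplicial $A$-algebras with a surjection $T\to S$ inducing a weak equivalence $T\otimes^{\mathbf L}_Ak\to S$. Deformations and maps over $S$ form a category $\mathcal D(A)$. All its maps are weak equivalences, by Lemma 2.1 below.

The nerve of $\mathcal D(A)$ is the usual space of derived deformations, in its Dwyer–Kan description. Requiring surjectivity does not change this space, by functorial factorization. Put $\mathrm{Def}_S(A)=\pi_0\mathcal D(A)$. This is the simplicial form of the definition in [MM].

**Lemma 2.1.** *Let $A$ be a test algebra and $M$ a bounded below DG module over $B=NA$. Put $\bar M=M\otimes_B^{\mathbf L}k$.*

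1. *If $\bar M$ is $j$-connective, then so is $M$.*
2. *$M$ is a finite iterated extension of complexes $\bar M[i]$ with $0\le i\le\operatorname{amp}A$.*

*Proof.* If $H_iM$ is the lowest nonzero homology group, then $H_i\bar M=H_iM\otimes_{\pi_0A}k$. This is nonzero because the maximal ideal of $\pi_0A$ is nilpotent. This proves (1).

For (2), refine the Postnikov filtration of the module $B$ by composition series, and tensor with $M$. ∎

## 3. The comparison estimate

Let $K$ be the simplicial vector space with $NK=kx$, where $|x|=2$. The following calculation is used in both theorems.

**Lemma 3.1.** *There are quasi-isomorphisms $\lambda_j\colon N\mathrm{Sym}^jK\to k[2j]$ such that*
$$\lambda_j(\gamma_jx)=1,\qquad \lambda_{i+j}(ab)=\binom{i+j}{i}\lambda_i(a)\lambda_j(b)$$
*for $a\in N\mathrm{Sym}^iK$ and $b\in N\mathrm{Sym}^jK$.*

*Proof.* The space $K_n$ has a basis $x_{st}$, with $1\le s<t\le n$, indexed by the two jump positions of a surjection $[n]\to[2]$. Modulo degeneracies, $N_n\mathrm{Sym}^jK$ has as a basis the monomials of degree $j$ in which every index $1,\dots,n$ occurs. In particular it vanishes for $n>2j$.

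Let $\lambda_j$ be the coefficient of $x_{12}x_{34}\cdots x_{2j-1,2j}$ in degree $2j$, and zero in other degrees. It is a chain map because $2j$ is the top degree.

If $a$ or $b$ lies below the top degree, both sides of the product formula vanish. Otherwise, $ab$ is the signed sum, over splittings $\{1,\dots,2i+2j\}=I\sqcup J$ with $|I|=2i$, of $a$ relabelled by $I$ times $b$ relabelled by $J$. A splitting contributes to $\lambda_{i+j}$ only if $I$ is a union of pairs $\{2s-1,2s\}$. There are $\binom{i+j}{i}$ such splittings. Each has sign $+1$ and contributes $\lambda_i(a)\lambda_j(b)$.

The same calculation works over $\mathbb Z$, where it gives $\lambda_j(x^j)=j!$. Hence $\lambda_j(\gamma_jx)=1$. By (F3), the homology of $N\mathrm{Sym}^jK$ is one-dimensional and lies in degree $2j$. Since $\gamma_jx$ is a cycle, $\lambda_j$ is a quasi-isomorphism. ∎

Let $U$ be a single semifree DG$\Gamma$-algebra over $NA$. On simplicial $A$-algebras, the functor $T\mapsto\mathrm{Hom}_{NA}(U,NT)$ is represented by a cofibrant algebra $\mathsf P_AU$. Write $u\colon U\to N\mathsf P_AU$ for the universal map.

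Indeed, extending a map over a variable $v$ of degree $n$ means choosing an element of $N_nT$ with prescribed boundary. This is represented by a pushout along $\mathrm{Sym}$ of the Dold–Kan transform of the inclusion of a sphere complex into a disc complex. Thus $\mathsf P_AU$ is levelwise polynomial over $A$ on the variables $v$ and their degeneracies. Each $v$ is a Moore chain with boundary $u(Dv)$.

By its universal property, $\mathsf P_A$ is functorial, so it applies to diagrams. For the same reason,
$$\mathsf P_A(U)\otimes_Ak=\mathsf P_k(U\otimes_{NA}k).$$

**Proposition 3.2.** *For every test algebra $A$, the cone of $u\colon U\to N\mathsf P_AU$ is $(2p+1)$-connective. In particular $H_i(u)$ is bijective for $i<2p$.*

*Proof.* By (F2) and Lemma 2.1(1), we may assume $A=k$.

*Reduction to zero differential.* Filter $U$ by the subcomplexes $U_{\le w}$ of elements of degree at most $w$. Give each variable $v$ of $\mathsf P_kU$, and each of its degeneracies, the weight $|v|$. Filter $\mathsf P_kU$ by polynomials of weight at most $w$.

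Shuffle products add weights, and $\gamma_r$ multiplies them by $r$. By induction on the degrees of the variables, the filtration is therefore simplicial, $u$ respects the filtrations, and $u(Dv)$ has weight at most $|v|-1$. So all faces of $v$ vanish in the associated graded algebra, and $\operatorname{gr}u$ is the universal map for the same variables with $D=0$.

Both filtrations are exhaustive and bounded below. It therefore suffices to show that, when $D=0$, the map $H_i(u)$ is bijective for $i\le2p$. By the Künneth theorem and passage to filtered colimits, we may assume that there is one variable $v$, of degree $n$.

*One variable.* The map is
$$k\langle v\rangle\longrightarrow\bigoplus_r\pi_*\mathbf L\mathrm{Sym}^r(k[n]),$$
and it respects the polynomial degree $r$. It is an isomorphism for $n=0$, for $n=1$ by (F3), and for $n=2$ by Lemma 3.1.

Let $n\ge3$. If $r<p$, taking $\Sigma_r$-coinvariants is exact. So $\pi_*\mathbf L\mathrm{Sym}^r(k[n])$ has basis $v^r$ if $n$ is even or $r\le1$, and is zero otherwise. The map is thus an isomorphism in polynomial degree $r$.

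If $r\ge p$, the source lies in degree $nr>2p$. By (F3) the target is the homotopy of $\mathbf L\Gamma^r(k[n-2])[2r]$. The simplicial vector space corresponding to $k[n-2]$ vanishes below level $n-2$. So the target lies in degrees at least
$$2r+n-2\ge2p+1.$$
Both sides therefore vanish in degrees $\le 2p$. ∎

## 4. Proof of Theorem A for diagrams

Put $B=NA$. Say that $\xi\in\mathrm{MC}_L(A)$ *models* $T\in\mathcal D(A)$ if there is a map $g\colon R_\xi\to NT$ of diagrams of DG$\Gamma$-algebras over $B$ commuting with the maps to $NS$. Such a map is a quasi-isomorphism, by (F2) and Lemma 2.1(1).

The next two lemmas do not use $(*)$.

**Lemma 4.1.** *Let $A\to A'$ be a surjection of test algebras. Let $T\in\mathcal D(A)$ and $T'\in\mathcal D(A')$, and let $T\to T'$ be a surjection of $A$-algebras over $S$. Then every model $(\xi',g')$ of $T'$ lifts to a model $(\xi,g)$ of $T$. In particular, every deformation has a model.*

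*Proof.* Put $B'=NA'$, and let $D'$ be the differential of $R_{\xi'}$. We construct a differential $D$ and a map $g$ by induction on the degree of the variables. Suppose they are defined on $B\langle V_{<j}\rangle$ and lift $D'$ and $g'$. Put
$$M=\mathrm{Cone}(B\langle V_{<j}\rangle\to NT),\qquad M'=\mathrm{Cone}(B'\langle V_{<j}\rangle\to NT').$$

Since $g'$ is a quasi-isomorphism, $M'$ is quasi-isomorphic to $R_{\xi'}/B'\langle V_{<j}\rangle$. Hence $M'$ is $j$-connective.

By (F2) and Lemma 2.1(1), we have $M\otimes_B^{\mathbf L}B'\simeq M'$, and $M$ is $j$-connective too. Therefore
$$H_jM\to H_jM'=H_jM\otimes_{\pi_0A}\pi_0A'$$
is surjective. The map $M\to M'$ is also surjective in every degree. It follows that every $j$-cycle of $M'$ lifts to a cycle of $M$.

For a variable $v$ of degree $j$, the pair $(g'v,D'v)$ is a $j$-cycle of $M'(c_v)$. Lift it to a cycle $(t,z)$, so that $Dz=0$ and $dt=gz$. Put $Dv=z$ and $gv=t$. Then $D^2=0$ and $dg=gD$, because these identities hold on the variables. This completes the induction, and we take $\xi=D-d_B-\delta$.

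For the last assertion, take $A'=k$, $T'=S$ and $g'=f$. ∎

**Lemma 4.2.** *If $\xi$ and $\eta$ both model $T$, there is a gauge map $R_\xi\to R_\eta$.*

*Proof.* Let $g\colon R_\xi\to NT$ and $h\colon R_\eta\to NT$ be the given maps. In diagrams of simplicial $A$-algebras, factor the diagonal as a weak equivalence followed by a fibration:
$$T\to T^I\xrightarrow{(e_0,e_1)}T\times_ST.$$
Put $U=R_\eta\times_{h,\,NT,\,e_0}NT^I$, and define
$$q\colon U\to R\times_{NS}NT,\qquad q(r,t)=(\bar r,e_1t).$$

The map $e_0$ is a surjective weak equivalence, so $U\to R_\eta$ is a quasi-isomorphism. By two-out-of-three, so are $U\to NT^I$ and $e_1\colon U\to NT$. The projection $R\times_{NS}NT\to NT$ is a quasi-isomorphism because $f$ is a surjective one. Hence $q$ is a quasi-isomorphism.

Given $(\bar r,t_1)$ of positive degree, lift $\bar r$ to $r\in R_\eta$. Then $(hr,t_1)$ lies in $N(T\times_ST)$, so it lifts to $NT^I$. Thus $q$ is surjective in positive degrees. Being surjective on $H_0$, it is also surjective in degree zero.

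Since $R_\xi$ is semifree, the map $R_\xi\to R\times_{NS}NT$ given by reduction and $g$ lifts to $U$. Its composite with $U\to R_\eta$ is a gauge map. ∎

Let $T\to T_1$ be a map in $\mathcal D(A)$. Every model of $T$ models $T_1$. Conversely, suppose $\xi$ models $T_1$, and choose a model $\eta$ of $T$. Lemma 4.2, applied to $T_1$, gives $R_\xi\to R_\eta\to NT$. So $\xi$ models $T$.

Thus equivalent deformations have the same models, and we obtain a map
$$\Phi\colon\mathrm{Def}_S(A)\to\mathrm{Def}_L(A),\qquad [T]\mapsto[\text{any model of }T].$$
It is natural in $A$: if $T$ is cofibrant, a model of $T$ base changes to a model of $T\otimes_AA'$.

**Proof of (1).** Assume $(*)$. Let $\tau$ be the Moore–Postnikov truncation in degree $2p-1$, which identifies simplices having the same $(2p-1)$-skeleton. If $p=\infty$, let $\tau$ be the identity. For every simplicial ring $P$, the map $P\to\tau P$ is a natural surjection of simplicial rings.

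Given $\xi$, put $P=\mathsf P_AR_\xi$. The surjection $R_\xi\to NS$ induces a surjection $P\to S$. Define
$$T_\xi=\tau P\times_{\tau S}S.$$
By $(*)$, the map $S\to\tau S$ is a surjective weak equivalence. Hence $T_\xi\to\tau P$ is a weak equivalence.

By Lemma 2.1(2) and $(*)$, we have $H_iR_\xi=0$ for $i\ge2p$. Proposition 3.2 now shows that
$$R_\xi\to NP\to NT_\xi$$
is a quasi-isomorphism. Tensoring with $k$ shows that $T_\xi$ is a deformation of $S$, and it is modelled by $\xi$.

The construction is a functor $\Psi\colon\mathcal M(A)\to\mathcal D(A)$. In particular it induces a map $\Psi\colon\mathrm{Def}_L(A)\to\mathrm{Def}_S(A)$, and $\Phi\Psi=\mathrm{id}$.

Conversely, suppose $\xi$ models $T$. The corresponding map $P\to T$ gives maps over $S$
$$T_\xi\longrightarrow\tau T\times_{\tau S}S\longleftarrow T. \tag{4.1}$$
Lemma 2.1(2) gives $\operatorname{amp}T<2p$, so the right-hand map is a weak equivalence. Thus (4.1) is a zigzag in $\mathcal D(A)$, and $\Psi\Phi=\mathrm{id}$.

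**Proof of (2).** Let $(\xi',[T])$ lie in the fibre product. Choose $T$ cofibrant, and put $T'=T\otimes_AA'$. Then $T'$ is equivalent to $T_{\xi'}$, so $\xi'$ models $T'$. Lemma 4.1 lifts $\xi'$ to a model $\xi$ of $T$, and $[T_\xi]=[T]$ by (4.1).

**Proof of (3).** The assignment $T\mapsto\mathrm{Res}_B(NT)$ is a functor $\mathcal D(A)\to\mathcal M(A)$. Indeed, its reduction modulo $\mathfrak n$ surjects onto $NS$, and this surjection is a quasi-isomorphism by (F2).

The natural zigzag (4.1) connects one composite of this functor with $\Psi$ to the identity. The natural zigzag
$$R_\xi\longleftarrow\mathrm{Res}_B(R_\xi)\longrightarrow\mathrm{Res}_B(NT_\xi)$$
does the same for the other composite. So the two nerves are homotopy equivalent. ∎

When $A$ and $S$ are ordinary algebras, the bijection is simply $\xi\mapsto H_0(R_\xi)$.

## 5. Schemes and stacks

A deformation of $X$ over $A$ is a derived scheme, space or stack $X_A$ over $A$ with an equivalence $X_A\times_Ak\simeq X$. For ordinary $A$ these are the flat deformations. To finish Theorem A, we exhibit a diagram $S$ of ordinary $k$-algebras with $\mathrm{Def}_S\cong\mathrm{Def}_X$.

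This reduction is standard; compare [Hi], and [Ao, P3] for stacks. It uses étale descent, invariance of the étale site under nilpotent thickenings, and cotangent complex obstruction theory [TV].

**Covers with affine intersections.** Take $S_\alpha=\mathcal O(U_\alpha)$ on the nerve of the cover, as in [MM]. A deformation of an open immersion is an open immersion. So a deformation of $S$ is a Zariski descent datum for a deformation of $X$.

**Arbitrary schemes, algebraic spaces, and diagrams of them.** Let $(Z_i)$ be a small diagram of algebraic spaces. Let $\mathcal C^{\mathrm{op}}$ be the essentially small category of pairs $(i,U\to Z_i)$ with $U$ affine and étale over $Z_i$. Its morphisms are commutative squares over arrows $i\to j$. Put $S(i,U)=\mathcal O(U)$.

A deformation of $(Z_i)$ gives a deformation of $S$ by taking sections. Conversely, by Lemma 2.1(2), any deformation $T$ of $S$ is a finite iterated extension of shifts of $S$. For each $i$, the presheaf of complexes $S(i,-)$ satisfies étale hyperdescent, since affines have no higher quasi-coherent cohomology. Hence $T(i,-)$ does too.

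So $T$ is a compatible system of sheaves of derived $A$-algebras reducing to the sheaves $\mathcal O_{Z_i}$. This is a deformation of $(Z_i)$, and the two constructions are inverse.

**Algebraic stacks.** Choose a smooth cover $Z_0\to X$ by a disjoint union of affines. Apply the preceding case to its Čech nerve $Z_\bullet$.

Smoothness and the groupoid conditions can be tested after base change to $k$. So a deformation of $Z_\bullet$ is a smooth groupoid, which is the same as a deformation of the map $Z_0\to X$.

Now fix $X_A$, and build $A$ from $k$ by square-zero extensions with kernels $k[n]$, $n\ge0$. At each step, the obstruction to lifting $Z_0\to X$ lies in $\mathrm{Ext}^{n+2}(\Omega_{Z_0/X},\mathcal O)$, and the lifts form a torsor under $\mathrm{Ext}^{n+1}(\Omega_{Z_0/X},\mathcal O)$. Both groups vanish, since $\Omega_{Z_0/X}$ is locally free of finite rank. So forgetting $Z_0$ is a bijection on equivalence classes of deformations.

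This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $W=k$ and $p<\infty$. The obstruction will come from the fact that $\gamma_px\ne0$, although it is not a sum of products.

### Step 1. The rings

Regard $\lambda_p$ as a surjection of simplicial vector spaces defined on $\mathrm{Sym}^pK$. Put
$$A=\mathrm{Sym}\,K\big/\big(\ker\lambda_p\oplus\mathrm{Sym}^{>p}K\big),\qquad A'=\mathrm{Sym}\,K\big/\mathrm{Sym}^{\ge p}K.$$
These are strict test algebras. By Lemma 3.1,
$$\mathfrak m_A\simeq\bigoplus_{j=1}^{p}k[2j],\qquad \mathfrak m_{A'}\simeq\bigoplus_{j=1}^{p-1}k[2j].$$

As a complex, $NA=NA'\oplus k[2p]$. Since $\binom pi=0$ in $k$ for $0<i<p$, the product formula of Lemma 3.1 shows that $NA'$ is a subalgebra. This proves assertion 1.

Put $A''=k\oplus k[2p+1]$. There is a homotopy pullback description
$$A\simeq A'\times_{A''}k. \tag{6.1}$$
To see this, note that $J=\ker(A\to A')$ is killed by $\mathfrak m_A$. Embed $J$ in a contractible simplicial vector space $C$. Form $(A\oplus C)/J$, with $J$ embedded antidiagonally and $C^2=\mathfrak m_AC=0$. This ring is weakly equivalent to $A'$. It surjects onto $k\oplus C/J\simeq A''$, and the preimage of $k$ is $A$.

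### Step 2. Vector bundles on projective space

Let $Z=\mathbb P^{2p+1}$ and $Q=\wedge^2T_Z$. The Euler sequence gives a resolution
$$0\to\mathcal O\to\mathcal O(1)^{\oplus(2p+2)}\to\mathcal O(2)^{\oplus\binom{2p+2}{2}}\to Q\to0.$$
Let $\tilde Q\to Q$ be the corresponding simplicial resolution. Let $y\colon\tilde Q\to K\otimes\mathcal O$ be the projection onto the term of degree two.

The kernels of $y$ and of $\mathrm{Sym}^py$ are levelwise sums of bundles $\mathcal O(j)$ with $1\le j\le2p$. Their normalizations are bounded complexes of direct summands of such sums. For these $j$ we have $\mathrm{Ext}^*(\mathcal O(j),\mathcal O)=0$. Therefore both maps induce isomorphisms on $\mathrm{Ext}^*(-,\mathcal O)$.

Since $Q$ is locally free, $\mathrm{Sym}^p\tilde Q$ resolves $\mathrm{Sym}^pQ$. We conclude that
$$\mathrm{Ext}^*(Q,\mathcal O)=k\,y,\ \text{concentrated in degree }2, \tag{6.2}$$
and that
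$$w:=\lambda_p\circ\mathrm{Sym}^py\ \ne\ 0\quad\text{in }\mathrm{Ext}^{2p}(\mathrm{Sym}^pQ,\mathcal O). \tag{6.3}$$

For large $l$, choose an embedding of $\mathrm{Sym}^pQ$ as a subbundle,
$$\iota\colon\mathrm{Sym}^pQ\to E=\mathcal O(l)^{\oplus r}.$$
Line bundles on $Z$ have no intermediate cohomology, so
$$\mathrm{Ext}^i(E,\mathcal O)=0\qquad(0<i\le2p). \tag{6.4}$$

### Step 3. A section that does not lift

Write $\mathbb V(G)=\operatorname{Spec}_Z\mathrm{Sym}\,G$, and put
$$Y^\circ=\mathbb V(Q)\times_{\mathbb V(\mathrm{Sym}^pQ)}\mathbb V(E).$$
This scheme parametrizes pairs $q\colon Q\to\mathcal O$ and $e\colon E\to\mathcal O$ with $e\iota=q^p$. Here $q^p$ denotes the map $\mathrm{Sym}^pQ\to\mathcal O$ induced by $q$. The map $\mathbb V(E)\to\mathbb V(\mathrm{Sym}^pQ)$ is smooth, so the fibre product is also a derived fibre product.

We compactify $Y^\circ$ as follows. On the bundle $\mathbb P(Q\oplus\mathcal O)$ of rank one quotients, let $\mathcal H$ be the tautological quotient. Push out $\iota$ along $\mathrm{Sym}^pQ\to\mathcal H^{\otimes p}$ to obtain a subbundle $\mathcal H^{\otimes p}\subset\mathcal E$. Put $Y=\mathbb P(\mathcal E)$.

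Then $Y$ is an iterated projective bundle over $Z$. It contains $Y^\circ$ as the open set where $\mathcal O\to\mathcal H$ and $\mathcal H^{\otimes p}\to\mathcal O_{\mathbb P(\mathcal E)}(1)$ are isomorphisms. Let $s\colon Z\to Y$ be the section $q=e=0$.

For a test algebra $A_1$ with augmentation ideal $\mathfrak m$, let $\Sigma(A_1)$ be the space of sections of $Y_{A_1}\to Z_{A_1}$ that reduce to $s$. All of them land in $Y^\circ$. Hence
$$\Sigma(A_1)=\mathrm{Map}(Q,\mathfrak m\otimes\mathcal O)\times_{\mathrm{Map}(\mathrm{Sym}^pQ,\ \mathfrak m\otimes\mathcal O)}\mathrm{Map}(E,\mathfrak m\otimes\mathcal O),$$
a homotopy fibre product along $q\mapsto q^p$ and $e\mapsto e\iota$. In particular, $\Sigma$ preserves the pullback (6.1).

Over $A'$, take $q=y$, using the inclusion $K\subset\mathfrak m_{A'}$, and take $e=0$. Since $\mathfrak m_{A'}^p=0$, we have $q^p=0$ strictly. This defines a point $\sigma\in\Sigma(A')$.

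*The point $\sigma$ does not lift to $\Sigma(A)$.* Suppose that $(q,e)$, with a homotopy $q^p\simeq e\iota$, were a lift. By (6.2), homotopy classes of maps from $Q$ to $\mathfrak m_A\otimes\mathcal O$ and to $\mathfrak m_{A'}\otimes\mathcal O$ are the same. So $q\simeq y$. By the definition of $A$, the component of $q^p$ in the summand $k[2p]$ of $\mathfrak m_A$ is then $w$. This is nonzero by (6.3). But $e\simeq0$ by (6.4), a contradiction.

By (6.1), the image $\sigma''\in\Sigma(A'')$ of $\sigma$ is therefore not homotopic to $s$. Moreover,
$$\pi_0\Sigma(A'')=H^{2p+1}(Z,s^*T_{Y/Z})$$
is a direct summand of $H^{2p+1}(Z,s^*T_Y)$. The latter group classifies all maps $Z_{A''}\to Y_{A''}$ over $A''$ reducing to $s$. Thus
$$\sigma''\not\simeq s\quad\text{as maps }Z_{A''}\to Y_{A''}\text{ over }A''. \tag{6.5}$$

### Step 4. The variety

Let $X$ be the blow-up of $Y\times\mathbb P^1$ along $s(Z)\times\{0,\infty\}$. It is smooth, projective and rational.

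We use the derived blow-up of Khan and Rydh [KR, §4.1]. A closed immersion between derived schemes smooth over a base has a blow-up, with an exceptional divisor mapping to the centre. This construction commutes with derived base change, and it agrees with the usual one for ordinary smooth schemes.

For $\rho\in\Sigma(A_1)$, let $X(\rho)$ be the derived blow-up of $(Y\times\mathbb P^1)_{A_1}$ along the disjoint union of $(\rho,0)$ and $(s,\infty)$. This is a deformation of $X$, compatible with base change in $A_1$. The deformation $X(s)$ is trivial.

**Lemma 6.1.** *If $\rho\in\Sigma(A'')$ and $X(\rho)$ is a trivial deformation, then $\rho\simeq s$ as maps $Z_{A''}\to Y_{A''}$.*

*Proof.* Let $D_0$ and $D_\infty$ be the exceptional divisors, and consider the diagram
$$\begin{array}{ccccc}D_0&\longrightarrow&X&\longleftarrow&D_\infty\\ \downarrow&&\downarrow&&\downarrow\\ Z&\xrightarrow{\ s\ }&Y&\xleftarrow{\ s\ }&Z.\end{array}$$
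We show that a deformation of $X$ determines a deformation of the bottom row.

Each $D_i$ is a projective bundle over $Z$ with fibres of positive dimension, and its normal bundle is $\mathcal O(-1)$ on the fibres. Hence
$$\mathrm{Ext}^*(\mathbb L_{D_i/X},\mathcal O_{D_i})=H^{*-1}(D_i,N_{D_i/X})=0.$$
So every deformation of $X$ extends to a deformation of the top row, uniquely up to a contractible space of choices.

Now push the three deformed structure sheaves forward along the underlying continuous vertical maps. Each vertical map $\pi$ satisfies $\mathbf R\pi_*\mathcal O=\mathcal O$. By Lemma 2.1(2), the derived direct images are connective, so they are sheaves of derived algebras. The spaces are Noetherian of finite dimension, so $\mathbf R\pi_*$ commutes with colimits, and hence with $\otimes^{\mathbf L}_{A''}k$. The direct images therefore form a deformation of the bottom row.

The blow-up $X(\rho)$ comes with a deformation of the whole diagram, whose bottom row is
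$$Z_{A''}\xrightarrow{\ \rho\ }Y_{A''}\xleftarrow{\ s\ }Z_{A''}.$$
The natural maps from the structure sheaves of this row to the direct images are equivalences, by Lemma 2.1(1). So this is the row determined by $X(\rho)$.

Suppose $X(\rho)\simeq X(s)$. Then there are automorphisms $g$ of $Y_{A''}$ and $h_0,h_\infty$ of $Z_{A''}$, all reducing to the identity, such that
$$g\rho\simeq sh_0,\qquad gs\simeq sh_\infty.$$
The $h_i$ are classified by $H^{2p+1}(Z,T_Z)=0$, so they are homotopic to the identity. Hence $g\rho\simeq s\simeq gs$, and so $\rho\simeq s$. ∎

Suppose that $X(\sigma)\in\mathrm{Def}_X(A')$ lifted to $A$. The composite $A\to A'\to A''$ factors through $k$, so $X(\sigma'')$ would be trivial. By Lemma 6.1 this contradicts (6.5). Assertion 2 follows.

Finally, for any functor $F$, assertion 1 makes $F(NA)\to F(NA')$ surjective. A natural surjection $F\circ N\to\mathrm{Def}_X$ would then make $\mathrm{Def}_X(A)\to\mathrm{Def}_X(A')$ surjective, contrary to assertion 2. This proves Theorem B. ∎
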